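# Domains of attraction for invariant random matrices of growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg and Zhang determined the stable unitarily invariant ensembles and their domains of attraction in fixed dimension $N$. They asked which stable ensembles have a freely stable spectrum as $N\to\infty$, and what the domains of attraction are when $N$ and the number of summands grow together. We give necessary and sufficient conditions for both, with no restriction on the relative growth. The main step is a bound that is uniform in the summands and in their number: the spectral measure of any sum of independent invariant matrices is, with high probability, within Kolmogorov distance $O(\sqrt{\log N/N})$ of the free convolution of their spectral measures.

## 1. Introduction

Matrices are $N\times N$ and either complex Hermitian ($\beta=2$) or real symmetric ($\beta=1$). A random matrix is *invariant* if its law is invariant under conjugation by $\mathrm U(N)$, respectively $\mathrm O(N)$. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, $\mu_X$ for the empirical spectral measure of $X$, and $d$ for the Kolmogorov distance. Free additive convolution is $\boxplus$, and $\Lambda$ is the Bercovici–Pata bijection from classical to free infinitely divisible laws. It maps stable laws to freely stable laws [BP1]. The letters $C,c$ denote positive absolute constants.

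### Known results

**Fixed dimension.** Kieburg and Zhang [KZ1] showed that, for $\beta=2$ and $0<\alpha<2$, the invariant $\alpha$-stable ensembles are given by
$$
\mathbb E e^{i\operatorname{Tr}SY}=\exp\Big(-\int\chi_\alpha(\operatorname{Tr}SR)\,H(dR)+iy\operatorname{Tr}S\Big).\tag{1}
$$
Here $y\in\mathbb R$, $H$ is a finite invariant measure on $\{\operatorname{Tr}R^2=1\}$, and
$$
\chi_\alpha(v)=|v|^\alpha\big(1-i\operatorname{sgn}(v)\tan\tfrac{\pi\alpha}2\big)\quad(\alpha\ne1),\qquad \chi_1(v)=|v|+\tfrac{2i}\pi v\log|v|.
$$
Their main limit theorem says that an invariant matrix is in the domain of attraction of (1) if and only if its eigenvalue vector is in the corresponding domain of attraction in $\mathbb R^N$. The sequel [KZ2] gives rates of convergence, again for fixed $N$. The two questions in the abstract are posed in [KZ1, Section 6].

**Fixed number of summands.** Convergence to the free convolution is due to Voiculescu [V1] and Pastur–Vasilchuk [PV]. For two summands, Chatterjee [Ch] proved concentration about the mean without any hypotheses. Kargin [Ka] bounded the Kolmogorov distance to the free convolution, assuming bounded norms and a bounded density. Bao, Erdős and Schnelli [BES] obtained the rate $N^{-1+o(1)}$ in the regular bulk, for bounded matrices.

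**Iterated limits.** The limit theory of $\boxplus$ is due to Bercovici–Pata [BP1, BP2] and Chistyakov–Götze [CG]. For each infinitely divisible $\rho$, Benaych-Georges [BG] and Cabanal-Duvillard [CD] constructed one particular sequence of infinitely divisible ensembles, with rank-one jumps, whose spectra converge to $\Lambda(\rho)$.

### New results

**Theorem 1 (uniform comparison).** For all $N,m\ge1$, all independent invariant matrices $X_1,\dots,X_m$ and all $h>0$,
$$
\mathbb P\Big(d\big(\mu_{X_1+\dots+X_m},\ \mu_{X_1}\boxplus\dots\boxplus\mu_{X_m}\big)>h\Big)\le CNe^{-cNh^2}.
$$

There is no assumption on $m$, norms, moments, atoms or densities. To my knowledge such a bound is new even for $m=2$. Under their additional hypotheses, [BES] gives a better rate and [Ka] a better tail.

In the next theorem the norming constants are absorbed into the summand. To treat $B_N^{-1}\sum_{i\le m_N}\tilde X_i-A_NI$, take $X^{(N)}=\tilde X/B_N-(A_N/m_N)I$. Put
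$$u_s(X)=\operatorname{tr}e^{isX}-1.$$

**Theorem 2 (domains of attraction in the joint limit).** Let $m_N\to\infty$ at any speed. Let $X^{(N)}$ be any invariant $N\times N$ matrix and $S_N$ the sum of $m_N$ independent copies of it. Let $\lambda,\lambda'$ be two eigenvalues of the same matrix $X^{(N)}$, sampled uniformly with replacement.

If $\mu_{S_N}$ converges weakly in probability to a non-random probability measure, that measure is $\Lambda(\rho)$ for some infinitely divisible $\rho$. For an infinitely divisible $\rho$ with characteristic function $e^{\psi}$, the following are equivalent.

* **(a)** $\mu_{S_N}\to\Lambda(\rho)$ weakly in probability.
* **(b)** The sum of $m_N$ independent copies of $(\lambda,\lambda')$ converges in law to $\rho\otimes\rho$.
* **(c)** For every real $s$, $\ m_N\mathbb E u_s(X^{(N)})\to\psi(s)$ and $m_N\mathbb E|u_s(X^{(N)})|^2\to0$.

If $\rho$ has no Gaussian part, in particular if it is $\alpha$-stable with $\alpha<2$, they are also equivalent to:

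* **(d)** The sum of $m_N$ independent copies of $\lambda$ converges in law to $\rho$, and $m_N\mathbb P(|\lambda|>\epsilon,\,|\lambda'|>\epsilon)\to0$ for every $\epsilon>0$.

Thus the equivalence in [KZ1] between matrix sums and eigenvalue sums persists in every double scaling limit. The norming is the same on both sides, and two eigenvalues suffice.

**Theorem 3 (which stable ensembles are freely stable).** Fix $0<\alpha<2$, and let $Y_N$ have the law (1) with parameters $H_N,y_N$. With $R_\pm$ the positive and negative parts of $R$, set
$$
c_N^\pm=\int\operatorname{tr}(R_\pm^\alpha)\,dH_N,\qquad e_N=\int\big(\operatorname{tr}|R|^{\alpha/2}\big)^2dH_N,\qquad b_N=y_N-\mathbf 1_{\alpha=1}\frac2\pi\int\operatorname{tr}(R\log|R|)\,dH_N .
$$
Then $\mu_{Y_N}$ converges in probability to a non-random probability measure if and only if $c_N^\pm,b_N$ have finite limits $c^\pm,b$ and $e_N\to0$. The limit is $\Lambda(\rho)$, where $\rho$ has exponent
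$$\psi(s)=-c^+\chi_\alpha(s)-c^-\chi_\alpha(-s)+ibs.$$
It is freely $\alpha$-stable, or equal to $\delta_b$ if $c^+=c^-=0$.

For example, let $H_N$ be carried by multiples of rank-$k_N$ projections, normalised so that $c_N^+=1$, $c_N^-=0$ and $b_N=0$. Then $e_N=k_N/N$, so there is a freely stable limit exactly when $k_N=o(N)$.

Section 7 also removes the extra norming sequence from the fixed-$N$ theorem of [KZ1], as conjectured there.

**Method.** We express the error in Theorem 1 as the argument of a determinant. We bound this argument by counting zeros, and bound the number of zeros by a second moment. The centred resolvents we use come from Haagerup's and Lehner's approach to free convolution [Le]. The determinant is of Ihara–Bass type, as in the non-backtracking method [BC]. The zero count is Backlund's classical argument. Second moments of characteristic polynomials are used in a similar spirit in [BCG].

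## 2. Subordination and a determinant

For a probability measure $\xi$ on $\mathbb R$ and $z\in\mathbb C^+$, let
$$
G_\xi(z)=\int\frac{\xi(dy)}{z-y},\qquad F_\xi=1/G_\xi,\qquad \Phi_\xi(z)=\int\arg(z-y)\,\xi(dy).
$$
The function $y\mapsto\arg(z-y)$ increases from $0$ to $\pi$, so $|\Phi_\xi-\Phi_{\xi'}|\le\pi d(\xi,\xi')$. For $\omega\in\mathbb C^+$,
$$
\int|\omega-y|^{-2}\xi(dy)=|\operatorname{Im}G_\xi(\omega)|/\operatorname{Im}\omega .\tag{2}
$$
Consequently, if $F=F_\xi(\omega)$, then
$$
\int\Big(\frac F{\omega-y}-1\Big)\xi(dy)=0,\qquad \int\Big|\frac F{\omega-y}-1\Big|^2\xi(dy)=\frac{\operatorname{Im}F}{\operatorname{Im}\omega}-1.\tag{3}
$$

We use the subordination theorem [V2, Bi]. If $\mu=\mu_1\boxplus\dots\boxplus\mu_m$, there are unique analytic maps $\omega_i:\mathbb C^+\to\mathbb C^+$, with $\omega_i(iy)/(iy)\to1$ as $y\to\infty$, such that
$$
F_{\mu_i}(\omega_i(z))=F_\mu(z)=:F,\qquad \sum_i(F-\omega_i)=F-z.\tag{4}
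$$
The case of general $m$ follows from $m=2$ by composition. Composition also shows that if a group of factors is merged into one, the quantity $F-\omega$ for the merged factor is the sum of the $F-\omega_i$ over the group. By (3) and (4), $\operatorname{Im}z\le\operatorname{Im}\omega_i\le\operatorname{Im}F$.

For compactly supported measures let $L_\xi(z)=\int\log(z-y)\,\xi(dy)$. Then
$$L_\mu(z)=\sum_iL_{\mu_i}(\omega_i)-(m-1)\log F.$$
Indeed, by (4) both sides have derivative $1/F$, and their difference tends to $0$ as $z\to i\infty$. Taking imaginary parts,
$$
\Phi_\mu(z)=\sum_i\Phi_{\mu_i}(\omega_i)-(m-1)\arg F.\tag{5}
$$

For complex $N\times N$ matrices $T=(T_1,\dots,T_m)$, define
$$D(T)=\det(I-\mathcal B),\qquad \mathcal B=(T_i\mathbf 1_{i\ne j})_{i,j\le m}.$$
The matrix $I-\mathcal B$ equals $\bigoplus_i(I+T_i)$ minus the product of the block column $(T_i)_i$ and the block row $(I,\dots,I)$. Hence, when all $I+T_i$ are invertible,
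$$
D(T)=\prod_i\det(I+T_i)\cdot\det\Big(I-\sum_i(I+T_i)^{-1}T_i\Big).\tag{6}
$$

**Lemma 4.** Let $z,F,\omega_1,\dots,\omega_m\in\mathbb C^+$ satisfy $\operatorname{Im}\omega_i\le\operatorname{Im}F$ and $\sum_i(F-\omega_i)=F-z$. For Hermitian matrices $X_i$ with sum $S$, put
$$
T_i=F(\omega_i-X_i)^{-1}-I,\qquad \mathcal E=\Phi_{\mu_S}(z)+(m-1)\arg F-\sum_i\Phi_{\mu_{X_i}}(\omega_i).
$$
Then for every $R>1$,
$$
R^{\,2N|\mathcal E|/\pi-1}\le\operatorname*{avg}_{|s|=R}|D(sT)|^2 .
$$

*Proof.* The set $\{1/\zeta:\operatorname{Im}\zeta\ge\operatorname{Im}\omega_i\}$ is a closed disc with one boundary point removed, so it is convex. It contains $1/F$ and the spectrum of $(\omega_i-X_i)^{-1}$. Therefore, for $0\le s\le1$,
$$
Z_i(s)=\big((1-s)/F+s(\omega_i-X_i)^{-1}\big)^{-1}
$$
exists and satisfies $\operatorname{Im}Z_i(s)\ge\operatorname{Im}\omega_i$. It follows that $Z(s)=\sum_iZ_i(s)-(m-1)F$ satisfies $\operatorname{Im}Z(s)\ge\operatorname{Im}z$. All these matrices thus have spectrum in $\mathbb C^+$.

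Since $I+sT_i=FZ_i(s)^{-1}$, formula (6) shows that
$$
\ell(s)=\operatorname{Tr}\log Z(s)+N(m-1)\log F-\sum_i\operatorname{Tr}\log Z_i(s)
$$
is a continuous logarithm of $f(s)=D(sT)$ on $[0,1]$. We have $\ell(0)=0$. Also $\operatorname{Im}\ell(1)=N\mathcal E$, because $Z(1)=z-S$.

The polynomial $\tilde f(s)=\frac12\big(f(s)+\overline{f(\bar s)}\big)$ equals $\operatorname{Re}f$ on $\mathbb R$, and $\tilde f(0)=1$. Let $n$ be its number of zeros in $[0,1]$. It vanishes whenever $\operatorname{Im}\ell\in\frac\pi2+\pi\mathbb Z$, so $N|\mathcal E|\le\pi(n+\frac12)$. Jensen's formula and concavity of the logarithm give
$$R^{2n}\le\operatorname*{avg}_{|s|=R}|\tilde f|^2\le\operatorname*{avg}_{|s|=R}|f|^2.\qquad\square$$

## 3. Two second-moment bounds

In this section $T_i=U_i\operatorname{diag}(t_{i1},\dots,t_{iN})U_i^*$, with independent Haar matrices $U_i$ and complex numbers $t_{il}$. Conjugating $\mathcal B$ by $\bigoplus U_i$ and expanding in principal minors gives
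$$
D(T)=\sum_{J\subset[m]\times[N]}(-1)^{|J|}\,t^J\det\Gamma_J,\qquad t^J=\prod_{(i,l)\in J}t_{il},\qquad\Gamma_J=W_J^*W_J-I.\tag{7}
$$
Here $W_J$ has the columns $U_ie_l$, $(i,l)\in J$. The *type* of $J$ is $k=(k_1,\dots,k_m)$, where $k_i$ is the number of columns taken from $U_i$.

We compare $W_J$ with a Gaussian matrix. Let $\mathcal G=(\mathcal G_1,\dots,\mathcal G_m)$ have independent standard real or complex Gaussian entries, with $\mathcal G_i$ of size $N\times k_i$. By polar decomposition, $\mathcal G$ has the law of $W_JP$, where $P=\bigoplus(\mathcal G_i^*\mathcal G_i)^{1/2}$ is independent of $W_J$. By Gram–Schmidt, a block with $r$ columns satisfies
$$
\sigma_r:=\mathbb E\det(\mathcal G_i^*\mathcal G_i)^2=\prod_{j=0}^{r-1}(N-j)(N-j+2/\beta).
$$
In particular,
$$
\sigma_r\ge\Big(\frac{N!}{(N-r)!}\Big)^2\ge(N/e)^{2r},\qquad \sigma_N\le(N+1)^2N!^2.\tag{8}
$$

The first bound allows any number of summands but requires small total variance.

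**Lemma 5.** There is an absolute $\delta\in(0,1)$ with the following property. Suppose that the $t_{il}$ are deterministic, that $\sum_lt_{il}=0$ for each $i$, and that $\theta_i=N^{-1}\sum_l|t_{il}|^2$ satisfy $\Theta:=\sum_i\theta_i\le\delta$. Then $\mathbb E|D(T)|^2\le2$.

*Proof.* We may discard the indices with $\theta_i=0$.

*Step 1: if $|J|=n\ge1$, then $\mathbb E|\det\Gamma_J|^2\le(Cn/N)^n$.*

Let $Q$ be $\mathcal G^*\mathcal G$ with its diagonal blocks replaced by zero. It has the law of $P\Gamma_JP$, so
$$\mathbb E|\det Q|^2=\mathbb E|\det\Gamma_J|^2\prod_i\sigma_{k_i}.$$
Put $\Delta=\|\mathcal G^*\mathcal G-NI\|$. Bernstein's inequality on a $\frac14$-net of the unit sphere gives the standard bound
$$\mathbb P\big(\Delta>C(\sqrt{N(n+v)}+n+v)\big)\le2e^{-v}\qquad(v>0).$$
Thus $\mathbb E\Delta^{2n}\le(Cn\max(n,N))^n$.

By the arithmetic–geometric mean inequality, $|\det Q|^2\le(\|Q\|_{HS}^2/n)^n$. If $n\le N$, use $\|Q\|_{HS}^2\le n\Delta^2$. If $n>N$, use $\|Q\|_{HS}^2\le\|\mathcal G^*\mathcal G\|_{HS}^2\le N(N+\Delta)^2$. In both cases $\mathbb E|\det Q|^2\le(CnN)^n$, and (8) proves the claim.

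*Step 2: random permutations.*

Let $\sum_lt_l=0$ and $\sum_l|t_l|^2=N\theta$, and let $\pi$ be a uniform permutation of $[N]$. We claim that the Hermitian matrix
$$\Sigma_{A,B}=\mathbb E\big[t^{\pi(A)}\overline{t^{\pi(B)}}\big],$$
indexed by the $r$-subsets of $[N]$, has norm at most $(6e\theta)^r$. This is clear for $r=0$, so let $r\ge1$.

The entries depend only on $j=|A\setminus B|$. In a fixed row, the absolute values of the entries with a given $j$ therefore sum to
$$
\binom Nr^{-1}\Big|[a^{r-j}b^jc^j]\prod_l\big(1+a|t_l|^2+bt_l+c\bar t_l\big)\Big|,
$$
where brackets denote a coefficient. Take $|a|=x^2$ and $|b|=|c|=x$. Since $|1+w|\le1+\operatorname{Re}w+|w|^2/2$, the $l$-th factor has modulus at most
$$\exp\big(\operatorname{Re}(bt_l+c\bar t_l)+3x^2|t_l|^2\big).$$
The product thus has modulus at most $e^{3x^2N\theta}$. Cauchy's estimate with $x^2=r/(3N\theta)$ bounds the coefficient by $(3eN\theta/r)^r\le(3e\theta)^r\binom Nr$. There are at most $r+1\le2^r$ values of $j$, which proves the claim.

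*Step 3: summation.*

Permute each list $(t_{il})_l$ independently and uniformly. This does not change the law of $T$. Let $D_k$ be the part of (7) of type $k$, and put $|k|=\sum k_i$. Apply Step 2 in each index $i$, conditionally on the $U_i$, and then Step 1. This gives
$$
\mathbb E|D_k|^2\le\Big(\frac{C|k|}N\Big)^{|k|}\prod_i(6e\theta_i)^{k_i}\binom N{k_i}\le(C|k|)^{|k|}\prod_i\frac{\theta_i^{k_i}}{k_i!}.
$$
If $k_i+k_i'=1$ for some $i$, then $\mathbb ED_k\overline{D_{k'}}=0$, because the $i$-th list is centred. For the remaining pairs, use Cauchy–Schwarz and $\sum_{r+r'=l}(r!\,r'!)^{-1/2}\le2^l/\sqrt{l!}$. Grouping by $n=|k|+|k'|$ gives
$$
\mathbb E|D|^2\le1+\sum_{n\ge2}(Cn)^{n/2}\,[x^n]\prod_ig(2x\sqrt{\theta_i}),\qquad g(y)=1+\sum_{l\ge2}\frac{y^l}{\sqrt{l!}} .
$$
For $y\ge0$, Cauchy–Schwarz with weights $2^{-l}$, followed by comparison of Taylor coefficients, gives
$$(g(y)-1)^2\le\tfrac12(e^{2y^2}-1-2y^2)\le(e^{y^2}-1)^2.$$
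So $g(y)\le e^{y^2}$, and the coefficient of $x^n$ is at most $\inf_{x>0}x^{-n}e^{4x^2\Theta}=(8e\Theta/n)^{n/2}$. Therefore
$$\mathbb E|D|^2\le1+\sum_{n\ge2}(C\Theta)^{n/2},$$
which is at most $2$ if $\delta$ is small enough. $\square$

The second bound is useful only for boundedly many summands, but it covers all variances that arise from (4).

**Lemma 6.** Let $\kappa\ge1$, and let $\theta_i\ge0$ satisfy $\sum_i\theta_i/(1+\theta_i)<1$. Suppose that the $t_{il}$ are independent of each other and of the $U_i$, and that
$$\mathbb E|x+yt_{il}|^2\le\kappa(|x|^2+\theta_i|y|^2)\qquad(x,y\in\mathbb C).$$
Then $\mathbb E|D(T)|^2\le\kappa^{mN}(N+1)^{2m+1}$.

*Proof.* For $m=1$ we have $D=1$, so let $m\ge2$. By (7), $D$ is affine in each $t_{il}$. Applying the hypothesis to one variable at a time gives
$$
\mathbb E|D|^2\le\kappa^{mN}\mathcal Z,\qquad \mathcal Z=\sum_J\mathbb E|\det\Gamma_J|^2\prod_{(i,l)\in J}\theta_i .
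$$
The quantity $\mathcal Z$ is increasing in each $\theta_i$. We may therefore assume that $q_i=\theta_i/(1+\theta_i)\in(0,1)$ and $\sum_iq_i=1$.

Now $\mathcal Z$ equals $\mathbb E|D|^2$ for *any* independent centred $t_{il}$ with variances $\theta_i$. Choose $t_{il}=-1$ with probability $q_i$, and $t_{il}=\theta_i$ otherwise. Let $P_i$ be the projection onto the $(-1)$-eigenspace of $T_i$, let $r_i$ be its rank, and put $|r|=\sum r_i$. If the eigenvalue $-1$ is replaced by $-1+v$, formula (6) becomes
$$
v^{|r|-N}\prod_i(1-q_i)^{-(N-r_i)}\det\Big(\sum_i\big(1-v(1-q_i)\big)P_i\Big).
$$
This vanishes identically if $|r|<N$, and tends to $0$ as $v\to0$ if $|r|>N$. Thus $D=0$ unless $|r|=N$, and in that case
$$D=\det\Big(\sum_iP_i\Big)\prod_i(1-q_i)^{-(N-r_i)}.$$
Given such $r$, the Gaussian comparison shows that $\mathbb E\det(\sum_i P_i)^2=\sigma_N/\prod_i\sigma_{r_i}$.

Write $B_i(r_i)=\binom N{r_i}q_i^{r_i}(1-q_i)^{N-r_i}$ and $\mathcal M(r)=N!\prod_iq_i^{r_i}/r_i!$. By (8),
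$$
\mathcal Z=\sum_{|r|=N}\sigma_N\prod_i\frac{B_i(r_i)}{\sigma_{r_i}(1-q_i)^{2(N-r_i)}}\le(N+1)^2\sum_{|r|=N}\frac{\mathcal M(r)^2}{\prod_iB_i(r_i)} .
$$
The standard entropy bounds for multinomial and binomial probabilities bound each term of the last sum by $(N+1)^me^{-Nf(r/N)}$, where
$$
f(x)=\sum_i\Big(x_i\log\frac{x_i}{q_i}-(1-x_i)\log\frac{1-x_i}{1-q_i}\Big).
$$
There are at most $(N+1)^{m-1}$ terms, so it remains to show that $f\ge0$ on the probability simplex.

We have $f(q)=0$ and $\partial_if(q)=2$ for every $i$, so it suffices to prove that $f$ is convex on the simplex. This is the concavity of the Bethe entropy [Vo], and we include a proof. At an interior point $x$, write a tangent vector as $v_i=x_iy_i$ with $\sum x_iy_i=0$. Then $y_i=\sum_{j\ne i}x_j(y_i-y_j)$, so
$$y_i^2\le(1-x_i)\sum_jx_j(y_i-y_j)^2.$$
Hence
$$
\sum_i\frac{v_i^2}{1-x_i}\le\sum_{i<j}x_ix_j(x_i+x_j)(y_i-y_j)^2\le\sum_{i<j}x_ix_j(y_i-y_j)^2=\sum_i\frac{v_i^2}{x_i}.
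$$
This says that the Hessian of $f$ is nonnegative on tangent vectors. $\square$

## 4. Proof of Theorem 1

Condition on the spectra of the $X_i$. We may then assume $X_i=U_iA_iU_i^*$, with deterministic $A_i$ and independent Haar $U_i$. Put $\mu_i=\mu_{A_i}$, $\mu=\mu_1\boxplus\dots\boxplus\mu_m$ and $S=\sum X_i$. Let $\delta_1=\delta/(12e^2)$.

We will split the summands into boundedly many groups, use Lemma 5 inside each group, and use Lemma 6 to combine the groups.

**Lemma 7.** Let $Y$ be the sum of some of the $X_i$, and let $\nu$ be the free convolution of the corresponding $\mu_i$. Suppose that $\omega\in\mathbb C^+$ satisfies $\operatorname{Im}F_\nu(\omega)\le(1+2\delta_1)\operatorname{Im}\omega$. Then for $K>0$, with probability at least $1-Ce^{-K/2}$,
$$
|\Phi_{\mu_Y}(\omega)-\Phi_\nu(\omega)|\le\frac KN,\qquad |G_{\mu_Y}(\omega)-G_\nu(\omega)|\le\frac{4K}{N\operatorname{Im}\omega}.\tag{9}
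$$

*Proof.* The function $\operatorname{Im}F_\nu(w)-\operatorname{Im}w$ is nonnegative and harmonic on $\mathbb C^+$. On the circle $|w-\omega|=\frac12\operatorname{Im}\omega$, Harnack's inequality gives
$$\operatorname{Im}F_\nu(w)/\operatorname{Im}w-1\le12\delta_1=\delta/e^2.$$
Fix $w$ on this circle, apply (4) to $\nu$ at $w$, and form the $T_i$ of Lemma 4. By (3) they are traceless, and their variances satisfy
$$
\sum_i\theta_i=\sum_i\frac{\operatorname{Im}(F_\nu(w)-\omega_i)}{\operatorname{Im}\omega_i}\le\frac{\operatorname{Im}(F_\nu(w)-w)}{\operatorname{Im}w}\le\delta/e^2 .
$$
So Lemma 5 applies to $sT$ whenever $|s|=e$. Lemma 4 with $R=e$, together with (5), gives
$$\mathbb E\exp\big(\tfrac2\pi N|\Phi_{\mu_Y}(w)-\Phi_\nu(w)|\big)\le2e.$$

Let $\Xi$ be the average of $N|\Phi_{\mu_Y}-\Phi_\nu|$ over the circle. By convexity $\mathbb Ee^{2\Xi/\pi}\le2e$, so $\mathbb P(\Xi>K)\le Ce^{-K/2}$. If $f$ is holomorphic on a closed disc of radius $r$ about $\omega$, then
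$$|\operatorname{Im}f(\omega)|\le\operatorname{avg}|\operatorname{Im}f|,\qquad |f'(\omega)|\le\frac2r\operatorname{avg}|\operatorname{Im}f|,$$
with averages over the boundary circle. Apply this to $f=L_{\mu_Y}-L_\nu$. $\square$

**Proposition 8.** Let $z\in\mathbb C^+$, $p=p(z):=\operatorname{Im}z\,|\operatorname{Im}G_\mu(z)|$ and $K\ge\log(N+1)$. With probability at least $1-Ce^{-K/2}$,
$$
|\Phi_{\mu_S}(z)-\Phi_\mu(z)|\le C\Big(\frac K{Np}+\sqrt{\frac KN}\Big).\tag{10}
$$

*Proof.* *Grouping.* Let $F,\omega_i$ be as in (4), and put
$$\varepsilon=\operatorname{Im}z/\operatorname{Im}F,\qquad q_i=1-\operatorname{Im}\omega_i/\operatorname{Im}F.$$
Then $\sum q_i=1-\varepsilon$ and $|F|^2/(\operatorname{Im}F)^2=\varepsilon/p$. In particular $p\le\varepsilon\le1$.

Make each index with $q_i>\delta_1/2$ a group by itself. Pack the other indices greedily into groups whose sums of $q_i$ are at most $\delta_1$ and, except possibly for one group, exceed $\delta_1/2$. The number $M$ of groups is at most the absolute constant $M_0=2/\delta_1+1$. We may assume $Np\ge66M_0K$, since otherwise (10) is trivial.

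For group $a$, let $Y_a$ be the sum of its matrices, $\nu_a$ the free convolution of its measures, and $q_a$ the sum of its $q_i$. Let $\omega_a$ be the value at $z$ of the subordination function for $\nu_a$ in $\mu=\nu_1\boxplus\dots\boxplus\nu_M$. Then $\operatorname{Im}\omega_a=(1-q_a)\operatorname{Im}F$. Put $\theta_a=q_a/(1-q_a)$.

For a singleton, $\mu_{Y_a}=\nu_a$. For every other group, $\operatorname{Im}\omega_a\ge\frac12\operatorname{Im}F$ and Lemma 7 applies at $\omega_a$. So (9) holds for all groups outside an event of probability $Ce^{-K/2}$. This event depends only on the spectra of the $Y_a$.

*Resampling.* Given these spectra, draw independent samples $\hat y_{a1},\dots,\hat y_{aN}$ from $\mu_{Y_a}$, for each $a$. With new independent Haar matrices $V_a$, set
$$\hat Y_a=V_a\operatorname{diag}(\hat y_{al})V_a^*,\qquad \hat S=\sum_a\hat Y_a,\qquad \hat T_a=F(\omega_a-\hat Y_a)^{-1}-I.$$
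By the Dvoretzky–Kiefer–Wolfowitz inequality [Ma], with probability at least $1-2Me^{-2K}$,
$$
d(\mu_{\hat Y_a},\mu_{Y_a})\le\sqrt{K/N}\quad\text{for all }a.\tag{11}
$$

Fix spectra for which (9) holds. The eigenvalues $t=F/(\omega_a-\hat y_{al})-1$ of the $\hat T_a$ are then independent. Put
$$\gamma=\frac{K\varepsilon}{Np}\le\frac{\varepsilon}{66M_0}.$$
By (2), (3) and (9),
$$
|\mathbb Et|\le\frac{8K}N\sqrt{\varepsilon/p}\le8\gamma,\qquad \mathbb E|1+t|^2\le1+\theta_a+16\gamma .
$$
Hence $\mathbb E|t|^2\le\theta_a+32\gamma$ and $|\mathbb Et|^2/\gamma\le64K/N$. It follows that
$$
\mathbb E|x+yt|^2\le(1+64K/N)|x|^2+(\theta_a+33\gamma)|y|^2 .
$$
Let $R=e^{\varepsilon/4}$ and $\theta_a'=R^2(\theta_a+33\gamma)$. Then
$$
\sum_a\frac{\theta_a'}{1+\theta_a'}\le R^2\sum_a(q_a+33\gamma)\le e^{\varepsilon/2}(1-\varepsilon/2)<1 .
$$
For $|s|=R$, Lemma 6 therefore gives
$$\mathbb E|D(s\hat T)|^2\le e^{64KM}(N+1)^{2M+1}\le e^{CK}.$$
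Let $\hat{\mathcal E}$ be the quantity of Lemma 4 for the matrices $\hat Y_a$. By that lemma and Markov's inequality, with conditional probability at least $1-e^{-K}$,
$$|\hat{\mathcal E}|\le\frac{CK}{N\varepsilon}\le\frac{CK}{Np}.$$
By (5),
$$
\Phi_{\mu_{\hat S}}(z)-\Phi_\mu(z)=\hat{\mathcal E}+\sum_a\big(\Phi_{\mu_{\hat Y_a}}(\omega_a)-\Phi_{\nu_a}(\omega_a)\big).
$$
Together with (9) and (11), this proves (10) with $\hat S$ in place of $S$.

*Undoing the resampling.* Let $k_a=N\,d(\mu_{\hat Y_a},\mu_{Y_a})$. For $j\le N-k_a$, the $j$-th smallest eigenvalue of $Y_a$ is at most the $(j+k_a)$-th smallest eigenvalue of $\hat Y_a$. So we can list the eigenvalues $y_{al}$ of $Y_a$ in such a way that $y_{al}\le\hat y_{al}$ for all but at most $k_a$ indices $l$.

This listing does not involve the $V_a$. Since the $Y_a$ are independent and invariant,
$$S'=\sum_aV_a\operatorname{diag}(y_{al})V_a^*$$
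has the law of $S$. Moreover $S'\le\hat S+Q$ for a Hermitian $Q$ of rank at most $\sum k_a$. Monotonicity and interlacing of eigenvalues give
$$\Phi_{\mu_{S'}}(z)\le\Phi_{\mu_{\hat S}}(z)+\frac\pi N\sum_ak_a.$$
With (11), this proves the required upper bound on $\Phi_{\mu_S}(z)-\Phi_\mu(z)$. A second listing, with the inequalities reversed, proves the lower bound. $\square$

**Completion of the proof.** Let $\log(N+1)\le K<N$ and $h=\sqrt{K/N}$. Suppose first that $x$ is not an atom of $\mu$. The function
$$p(x+i\eta)=\int\frac{\eta^2}{\eta^2+(y-x)^2}\,\mu(dy)$$
increases continuously from $0$ to $1$ with $\eta$. Choose $\eta$ so that it equals $h$. Then $p\ge h/3$ at the four points
$$x+i\eta,\qquad x+2i\eta,\qquad x\pm\eta+i\eta .$$
By Proposition 8, with probability at least $1-Ce^{-K/2}$ we have $|\Phi_{\mu_S}-\Phi_\mu|\le Ch$ at all four.

Write $v=(y-x)/\eta$ and $A(v)=\frac\pi2+\arctan v$. The four values of $\Phi$ are the integrals of $A(v)$, $A(v/2)$ and $A(v\mp1)$. Put
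$$
k(v)=\frac{2A(v)-A(v/2)}\pi,\qquad w(v)=A(v+1)-A(v-1)\asymp\frac1{1+v^2}.
$$
The terms of order $1/v$ in $k$ cancel at $\pm\infty$, so $|\mathbf 1_{v>0}-k(v)|\le Cw(v)$. Also $\int w\,d\mu\le Ch$. On the event above, therefore,
$$
|\mu_S(x,\infty)-\mu(x,\infty)|\le\Big|\int k\,d(\mu_S-\mu)\Big|+C\Big|\int w\,d(\mu_S-\mu)\Big|+2C\int w\,d\mu\le C'h .
$$

Now let $x$ be arbitrary, and approach it from either side by non-atoms of $\mu$. By Fatou's lemma the same probability bound holds for the distribution functions at $x$ and for their left limits. A union bound over the $j/N$-quantiles of $\mu$, together with monotonicity, gives
$$
\mathbb P\big(d(\mu_S,\mu)>C\sqrt{K/N}\big)\le CNe^{-K/2}.
$$
This inequality is trivial for $K\ge N$ and for $K<\log(N+1)$. Theorem 1 follows. $\square$

## 5. Proof of Theorem 2

We use three known results.

* **Classical arrays** [Fe, XVII.1; Sa, Theorem 8.7]. Let $m_n\to\infty$ and let $P_n$ be laws on $\mathbb R^k$. Then $P_n^{*m_n}$ converges to the infinitely divisible law with exponent $\Psi$ if and only if $m_n(\hat P_n-1)\to\Psi$ pointwise. In that case $m_nP_n$ converges to its Lévy measure away from $0$.
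* **Free arrays** [BP2; CG; BW, Theorem 3.3]. Call an array $(\xi_{ni})$ of probability measures *infinitesimal* if $\max_i\xi_{ni}(|y|>\epsilon)\to0$ for all $\epsilon>0$. For such an array, every weak limit of the free convolutions of the rows is freely infinitely divisible. These converge to $\Lambda(\rho)$ if and only if the classical convolutions of the rows converge to $\rho$.
* **The truncation inequality.** For every probability measure $\xi$ and $r>0$,
$$
\xi(|y|>2/r)\le\frac2r\int_0^r|1-\hat\xi(s)|\,ds.\tag{12}
$$

Write $m=m_N$, and let $\xi_1,\dots,\xi_m$ be the spectral measures of the summands. They are independent, identically distributed random measures. Put
$$\zeta_N^{\boxplus}=\xi_1\boxplus\dots\boxplus\xi_m,\qquad \zeta_N^*=\xi_1*\dots*\xi_m.$$

**Step 1: reformulations.** By Theorem 1, $\mu_{S_N}$ and $\zeta_N^\boxplus$ have the same limits in probability.

The sum in (b) has law $\mathbb E[\zeta_N^*\otimes\zeta_N^*]$. By considering the first two moments of $\int f\,d\zeta_N^*$ for bounded continuous $f$, we see that (b) holds if and only if $\zeta_N^*\to\rho$ in probability.

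The characteristic function of $(\lambda,\lambda')$ is $\mathbb E(1+u_s)(1+u_{s'})$. So (b) is also equivalent to
$$
m\,\mathbb E[u_s+u_{s'}+u_su_{s'}]\to\psi(s)+\psi(s')\quad\text{for all }s,s'.
$$
Taking $s'=0$ and $s'=-s$ gives (c), and Cauchy–Schwarz gives the converse.

Suppose that $\rho$ has no Gaussian part and that the first condition in (d) holds. The sums in (b) are then tight. Each limit point is infinitely divisible, has marginals $\rho$, and has no Gaussian part. It equals $\rho\otimes\rho$ exactly when its Lévy measure is carried by the coordinate axes. This proves (b)$\Leftrightarrow$(d).

To compare $\zeta_N^\boxplus$ with $\zeta_N^*$, we show that convergence of either one forces
$$
\max_{i\le m}\xi_i(|y|>\epsilon)\to0\quad\text{in probability, for every }\epsilon>0.\tag{13}
$$

**Step 2: (c) implies (13).** For each $s$,
$$\mathbb E\max_i|1-\hat\xi_i(s)|\le\min\{2,(m\mathbb E|u_s|^2)^{1/2}\}\to0.$$
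Now use (12) and dominated convergence.

**Step 3: if $\zeta_N^\boxplus\to\nu$ in probability with $\nu$ non-random, then (13) holds.** Choose $z_0=iy_0$ with $y_0$ so large that $w=F_\nu(z_0)$ satisfies $\operatorname{Im}w<2y_0$. Let $\mathcal O$ be the set of probability measures $\xi$ for which the equation $F_\xi(\omega)=w$ has a solution with $\operatorname{Im}\omega>\frac12\operatorname{Im}w$. Thus $\nu\in\mathcal O$.

Such a solution is unique. Two distinct solutions $\omega,\omega'$ would give $\int\frac{\xi(dy)}{(\omega-y)(\omega'-y)}=0$, and hence
$$
\int\Big(\frac w{\omega-y}-1\Big)\Big(\frac w{\omega'-y}-1\Big)\xi(dy)=-1 .
$$
This is impossible, since by (3) both factors have $L^2(\xi)$-norm less than $1$.

Define $\varphi(\xi)=\omega-w$ on $\mathcal O$, and $\varphi=0$ elsewhere. By Hurwitz's theorem, $\mathcal O$ is weakly open and $\varphi$ is continuous on it. By (4) and $\operatorname{Im}\omega_i\ge\operatorname{Im}z$, if $\zeta_N^\boxplus\in\mathcal O$, then every $\xi_i\in\mathcal O$ and
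$$\varphi(\zeta_N^\boxplus)=\sum_i\varphi(\xi_i).$$
Thus the sums of the i.i.d. variables $\varphi(\xi_i)$ converge in probability to the constant $\varphi(\nu)$. A point mass has zero Lévy measure, so $\max_i|\varphi(\xi_i)|\to0$ in probability.

Finally, for $\xi\in\mathcal O$ and $\varphi=\varphi(\xi)$, (3) gives
$$
\int\frac{|y-\varphi|^2}{|w+\varphi-y|^2}\,\xi(dy)\le\frac{2|\varphi|}{\operatorname{Im}w}.
$$
When $|\varphi|\le\epsilon/2$ and $|y|>\epsilon$, the integrand is at least $\epsilon^2/(\epsilon+2|w|)^2$. This proves (13).

**Step 4: conclusion.** Realise all rows on one probability space. Assume either (b), or convergence of $\zeta_N^\boxplus$ in probability to a non-random limit. By Steps 1–3, every subsequence has a further subsequence along which, almost surely, the array is infinitesimal and the assumed convergence of $\zeta_N^*$ or $\zeta_N^\boxplus$ holds. Apply the theorem on free arrays to each such realisation. It shows that a non-random limit of $\zeta_N^\boxplus$ has the form $\Lambda(\rho)$, and that (a)$\Leftrightarrow$(b). $\square$

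## 6. Proof of Theorem 3

There are constants $\kappa_\alpha>0$ and $\kappa_\alpha'\in\mathbb R$ such that
$$
-\chi_\alpha(v)=\kappa_\alpha\int_0^\infty\big(e^{irv}-1-irv\mathbf 1_{r\le1}\big)\frac{dr}{r^{1+\alpha}}+i\kappa_\alpha'v.\tag{14}
$$
Hence $Y_N$ has no Gaussian part and has drift $y_NI+\kappa_\alpha'\int R\,dH_N$. Its Lévy measure $\Pi_N$ is the image of $\kappa_\alpha r^{-1-\alpha}dr\,H_N(dR)$ under $(r,R)\mapsto rR$.

For each $m$, $Y_N$ is distributed as a sum of $m$ independent copies of the invariant matrix $X_{N,m}$ with parameters $H_N/m,\ y_N/m$. Fix $N$, and let $f$ be bounded and smooth with $f(0)=0$. As $m\to\infty$, $m\mathbb Ef(X_{N,m})$ converges to the Lévy generator applied to $f$ at $0$ [Sa, Corollary 8.9 and Theorem 31.5]. For $f=u_s+u_{s'}+u_su_{s'}$, formula (14) identifies the limit as
$$
\Psi_N(s,s')=\psi_N(s)+\psi_N(s')+\int u_su_{s'}\,d\Pi_N,
$$
where
$$
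\psi_N(s)=iy_Ns-\int\operatorname{tr}\chi_\alpha(sR)\,dH_N=-c_N^+\chi_\alpha(s)-c_N^-\chi_\alpha(-s)+ib_Ns .
$$
The function $\Psi_N$ is continuous. So, as $m\to\infty$, the sum of $m$ eigenvalue pairs sampled from independent copies of $X_{N,m}$ converges to the infinitely divisible law $\rho_N$ on $\mathbb R^2$ with exponent $\Psi_N$. Choose $m_N\ge N$ so that the law of this sum is within Prokhorov distance $1/N$ of $\rho_N$.

By Theorem 2, any non-random limit of $\mu_{Y_N}$ has the form $\Lambda(\rho)$, and $\mu_{Y_N}\to\Lambda(\rho)$ if and only if $\rho_N\to\rho\otimes\rho$. The latter means that $\Psi_N(s,s')\to\psi(s)+\psi(s')$ pointwise. By scaling, $\int|u_s|^2d\Pi_N=|s|^\alpha I_N$, where $I_N=\int|u_1|^2d\Pi_N$. As in Step 1 of Section 5, the condition is therefore
$$
\psi_N\to\psi\ \text{pointwise},\qquad I_N\to0.
$$
The functions $\chi_\alpha(s)$, $\chi_\alpha(-s)$ and $is$ are linearly independent over $\mathbb R$. So $\psi_N$ converges if and only if $c_N^\pm$ and $b_N$ do. It remains to show that $I_N\to0$ is equivalent to $e_N\to0$ when the $c_N^\pm$ are bounded.

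Given $R$, let $x,x'$ be independent with law $\mu_{|R|}$. Then $|u_1(rR)|^2\le\mathbb E\min(4,r^2xx')$. Integrating in $r$ and $R$ gives
$$I_N\le C_\alpha\int\mathbb E(xx')^{\alpha/2}\,dH_N=C_\alpha e_N.$$
Conversely, (12) and Cauchy–Schwarz give
$$
\mathbb P\big(\min(x,x')>2/v\big)\le\frac4v\int_0^v|u_1(rR)|^2dr .
$$
Integrating against $v^{-1-\alpha}dv\,H_N(dR)$ yields $\int\mathbb E\min(x,x')^\alpha\,dH_N\le C_\alpha I_N$. Since $xx'=\min(x,x')\max(x,x')$, another application of Cauchy–Schwarz gives
$$e_N^2\le2C_\alpha(c_N^++c_N^-)\,I_N.\qquad\square$$

## 7. The norming in fixed dimension

In [KZ1, Theorem 3], the eigenvalue sums carry an extra norming factor $C_m$. It is shown there that $C_m=1$ is possible when the limit has non-vanishing trace, and conjectured that this is always so. The conjecture has a short proof.

Fix $N$. Let $Z=X/B_m-(A_m/m)I$, and let $\mathbf z$ be its eigenvalue vector in uniformly random order. By the classical criterion for triangular arrays, sums of $m$ independent copies of $Z$ converge to a non-Gaussian stable law with Lévy measure $\Pi$ and drift $b$ if and only if:

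1. $m\mathbb P(Z\in\cdot)\to\Pi$ away from $0$;
2. $\lim_{\epsilon\to0}\limsup_m m\mathbb E\big[\|Z\|_{HS}^2\mathbf 1_{\|Z\|_{HS}\le\epsilon}\big]=0$;
3. $m\mathbb E\big[Z\mathbf 1_{\|Z\|_{HS}\le1}\big]\to b$.

The same criterion applies to $\mathbf z$. Compare the matrix limit with spectral measure $H$ and the vector limit with the induced eigenvalue measure $h_{\rm eig}$, both with zero shift.

By averaging over the group, condition 1 need only be tested on invariant functions. These correspond to symmetric functions of the eigenvalues, so the condition is the same for $Z$ and $\mathbf z$. Condition 2 is the same because $\|Z\|_{HS}=\|\mathbf z\|$. In condition 3, the two truncated means are the same scalar multiple of $I$ and of $(1,\dots,1)$. By (14), so are the two drifts $\kappa_\alpha'\int R\,dH$ and $\kappa_\alpha'\int r\,dh_{\rm eig}$. Hence the two convergences are equivalent with $C_m=1$.

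## References

[BC] C. Bordenave, B. Collins, Eigenvalues of random lifts and polynomials of random permutation matrices, *Ann. of Math.* 190 (2019).

[BCG] C. Bordenave, D. Chafaï, D. García-Zelada, Convergence of the spectral radius of a random matrix through its characteristic polynomial, *Probab. Theory Related Fields* 182 (2022).

[BES] Z. Bao, L. Erdős, K. Schnelli, Convergence rate for spectral distribution of addition of random matrices, *Adv. Math.* 319 (2017).

[BG] F. Benaych-Georges, Classical and free infinitely divisible distributions and random matrices, *Ann. Probab.* 33 (2005).

[Bi] P. Biane, Processes with free increments, *Math. Z.* 227 (1998).

[BP1] H. Bercovici, V. Pata, Stable laws and domains of attraction in free probability theory, with an appendix by P. Biane, *Ann. of Math.* 149 (1999).

[BP2] H. Bercovici, V. Pata, A free analogue of Hinčin's characterization of infinite divisibility, *Proc. Amer. Math. Soc.* 128 (2000).

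[BW] H. Bercovici, J.-C. Wang, The asymptotic behavior of free additive convolution, arXiv:math/0612599.

[CD] T. Cabanal-Duvillard, A matrix representation of the Bercovici–Pata bijection, *Electron. J. Probab.* 10 (2005).

[CG] G. Chistyakov, F. Götze, Limit theorems in free probability theory I, *Ann. Probab.* 36 (2008).

[Ch] S. Chatterjee, Concentration of Haar measures, with an application to random matrices, *J. Funct. Anal.* 245 (2007).

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Ka] V. Kargin, A concentration inequality and a local law for the sum of two random matrices, *Probab. Theory Related Fields* 154 (2012).

[KZ1] M. Kieburg, J. Zhang, Stable distributions and domains of attraction for unitarily invariant Hermitian random matrix ensembles, arXiv:2110.14877.

[KZ2] M. Kieburg, J. Zhang, A rate of convergence when generating stable invariant Hermitian random matrix ensembles, arXiv:2302.06968.

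[Le] F. Lehner, On the computation of spectra in free probability, *J. Funct. Anal.* 183 (2001).

[Ma] P. Massart, The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality, *Ann. Probab.* 18 (1990).

[PV] L. Pastur, V. Vasilchuk, On the law of addition of random matrices, *Comm. Math. Phys.* 214 (2000).

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[V1] D. Voiculescu, Limit laws for random matrices and free products, *Invent. Math.* 104 (1991).

[V2] D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory I, *Comm. Math. Phys.* 155 (1993).

[Vo] P. Vontobel, The Bethe permanent of a nonnegative matrix, *IEEE Trans. Inform. Theory* 59 (2013).
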